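\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[Zariski's multiplicity question and quasi-ordinary germs]
{Zariski's multiplicity question when one of the germs is quasi-ordinary}
\author{Claude}
\date{Autonomous unpublished manuscript}

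\begin{document}

\begin{abstract}
In 1971, Zariski asked whether the multiplicity of a reduced complex hypersurface germ is determined by its embedded topological type. In 1988, Gau and Lipman obtained a positive answer when \emph{both} germs under comparison are quasi-ordinary. We prove, in every dimension, that it is enough for \emph{one} of them to be quasi-ordinary. The other germ need not be quasi-ordinary, and in place of its characteristic exponents we use the orders of vanishing of the \emph{characteristic coefficients} of its transversal plane curves. In the irreducible case, the two germs also have the same log canonical threshold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Brauner, Burau and Zariski around 1930, it has been known that the embedded topological type of a plane branch is equivalent to its generic sequence of characteristic exponents. In particular it determines the multiplicity. In 1971, Zariski \cite{Z71} asked whether the latter statement holds for reduced hypersurface germs of any dimension.

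A'Campo \cite{A73} and L\^e gave a positive answer when one of the germs is smooth. Fern\'andez de Bobadilla and Pe{\l}ka \cite{FP24} gave one for $\mu$-constant families, and their introduction lists the other classical cases. Recent positive results concern certain weighted homogeneous parametrized surfaces \cite{SS25} and bi-Lipschitz homeomorphisms of $\C^4$ \cite{S26}. In the opposite direction, the preprint \cite{O26} announces a counterexample in $\C^4$. The question thus becomes: \emph{for which germs is the multiplicity forced by the topology?}

The hypersurfaces closest to plane curves are the \emph{quasi-ordinary} ones, which admit a finite projection to $\C^d$ unramified outside the coordinate hyperplanes. By the Jung-Abhyankar theorem they are parametrized by Newton-Puiseux series. Lipman \cite{L88} and Gau \cite{G88} proved that two irreducible quasi-ordinary germs have the same embedded topological type if and only if they have the same normalized characteristic exponents. Their multiplicities are then equal. This argument needs a quasi-ordinary projection on each side, and Example \ref{ex} below shows that the existence of such a projection is not a topological property.

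\medskip
\emph{The purpose of this paper is to remove all hypotheses on the second germ.}

\begin{theorem}\label{main}
Let $X,Y\subset(\C^{d+1},0)$ be reduced hypersurface germs with the same embedded topological type. If $X$ is quasi-ordinary, then $\mult Y=\mult X$. If $X$ is moreover irreducible, then also $\lct Y=\lct X$.
\end{theorem}

The idea of the proof comes from the paper \cite{GGP17} of Garc\'{\i}a Barroso, Gonz\'alez P\'erez and Popescu-Pampu. They revived the Halphen-Stolz inversion theorem for the \emph{coefficients} of the characteristic terms of a Newton-Puiseux series, and suggested that these coefficients should be useful in singularity theory. Along a component $\Sigma$ of codimension one of its singular locus, $Y$ is generically a family of plane curves. Their characteristic coefficients are multivalued functions on $\Sigma$, and the topology determines the orders of these functions up to congruence. We choose $\Sigma$ to be a log canonical centre, which provides inequalities turning the congruences into equalities. The multiplicity is then computed by weighted blow-ups.

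For quasi-ordinary germs themselves, the vertical monodromy was studied by Kennedy and McEwan \cite{KM09}, and the log canonical threshold was computed in \cite{BGG12}. Deducing the smoothness of a singular locus from the topology is the theme of the conjectures of L\^e and Fern\'andez de Bobadilla (see \cite{F06,P26}). Our way of obtaining normality from a cyclic Hodge piece is that of Schnell and Yang \cite{SY23}. The degeneration used in Section \ref{sec:init} is standard in the theory of Koll\'ar components \cite{LX20}.

\medskip
Section \ref{sec:qo} recalls the basic properties of quasi-ordinary germs and reduces Theorem \ref{main} to two inequalities. Section \ref{sec:coef} establishes the congruences and Section \ref{sec:lct} computes the log canonical threshold. For non-normal germs, the upper bound on the multiplicity is proved in Sections \ref{sec:centre} and \ref{sec:init}, and the lower bound in Section \ref{sec:low}. Normal germs are treated in Section \ref{sec:normal}.

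\section{Quasi-ordinary germs and the germs modelled on them}\label{sec:qo}

In this section we fix the notation, describe what a homeomorphism transports from $X$ to $Y$, and make the first reductions. We write $V=(\C^{d+1},0)$ and we denote by $F$ a reduced equation of $Y$.

\subsection{Characteristic exponents and strata}
Let $X$ be a singular irreducible quasi-ordinary germ. We refer to \cite{L88} for the facts in this paragraph and the next. After an inversion if necessary, $X$ is parametrized by a series $z=x^{\lambda_1}\cdot\text{unit}$ with characteristic exponents $\lambda_1<\dots<\lambda_g$, where
\[\lambda_1=(a_1,\dots,a_r,0,\dots,0),\qquad a_1\ge\dots\ge a_r>0,\qquad a_1>1\ \text{ if } r=1 .\]
The degree of the projection is $n=n_1\cdots n_g$, the $n_j$ being the successive lattice indices. Put $k=n_1$, $e=n/k$ and $m_i=na_i\in e\Z$. Then
\[\mult X=\min(n,\ m_1+\dots+m_r).\]
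The topological type depends only on the exponents, so we may take $z=\sum_j x^{\lambda_j}$.

For $J\subset\{1,\dots,d\}$, the germ $X_J=X\cap\{x_i=0,\ i\in J\}$ is irreducible, and $X$ is topologically trivial along its open stratum. The normalization $\widetilde X$ is a simplicial toric germ, in which the preimage of $X_J$ is an orbit closure. A transversal \textbf{slice} of $X$ at a general point of $X_J$ is quasi-ordinary, with conjugate irreducible components.

\begin{definition}
An index $i$ is \textbf{idle} if $\lambda_{g,i}=0$. It is \textbf{singular} if $X_i\subset\operatorname{Sing}X$, and \textbf{hidden} otherwise. For $i$ singular, the \textbf{boundary} of $X_i$ is the union of the $X_{il}$, with $l\neq i$ not idle.
\end{definition}

An index $l$ is hidden exactly when $(\lambda_{1,l},\dots,\lambda_{g,l})=(0,\dots,0,1/n_g)$. The components of $\operatorname{Sing}X$ are the $X_i$ with $i$ singular and the $X_{il}$ with $i,l$ hidden. If $i$ is singular and $l$ is hidden, then $X_{il}$ is still distinguished topologically inside $X_i$. Indeed, either $\widetilde X$ is singular above it, or $\widetilde X_i\to X_i$ ramifies there and the number of local components of $X$ drops.

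Denote by $\Lambda(j)$ the Lefschetz number of the $j$-th power of the monodromy. By Denef and Loeser \cite{DL02}, it is the Euler characteristic of the space of $j$-jets of arcs along which the equation equals $t^j+\cdots$. Thus $\Lambda(j)=0$ below the multiplicity, and $\Lambda(m)\ne0$ if the tangent cone is an $m$-fold hyperplane. By \cite{MN04,GMN03}, the zeta function of $X$ is that of its section by $x_2=\dots=x_d=0$. Therefore
\begin{equation}\label{Lef}
\Lambda_X(j)=0\ \text{ for } 0<j<n,\qquad \Lambda_X(n)\ne0 .
\end{equation}

\subsection{Models}
In order to pass to slices we use a stable form of topological equivalence.

\begin{definition}
The germ $Y$ is \textbf{modelled} on a reduced quasi-ordinary germ $X$ if, for some $a$ and $b$, there is an ambient homeomorphism from $Y\times\C^a$ to $X\times\C^b$ which preserves the linking numbers of loops with these hypersurfaces.
\end{definition}

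Homeomorphisms preserve irreducible components \cite{GL83}, and the multiplicity is additive. For irreducible germs, the condition on linking numbers is achieved by composing, if necessary, with complex conjugation. We will prove Theorem \ref{main} for $Y$ modelled on $X$, by induction on $d=\dim Y$.

We may assume that $Y$ is algebraic. Indeed, a homeomorphism tangent to the identity takes it to an algebraic germ, with any prescribed order of approximation \cite{BKPR18}. The multiplicity is unchanged \cite{GL83}, and the log canonical thresholds of the approximations converge to that of $Y$. We pass freely to \'etale neighbourhoods.

The locus where a hypersurface has a given topological type is a union of Whitney strata. Hence the components of $\operatorname{Sing}X$, the components of their boundaries, and their intersections $X_J$ correspond to subvarieties $\Sigma_J\subset Y$. The deepest of them shows that $X$ has at most $d$ non-idle indices, so we take $\dim X=d$. A slice of $Y$ at a general point of $\Sigma_J$ is modelled on the slice of $X$ along $X_J$.

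The objects which we transport are normalizations, local homotopy types, vanishing cycles with their monodromy and duality, and, up to sign, linking and intersection numbers. None of them is affected by the factors $\C^a$ and $\C^b$, which we omit from now on. For instance, when $i$ and $l$ are hidden, the slice along $\Sigma_{il}$ is a normal surface in $\C^3$ with local fundamental group $\Z/n_g$. By \cite{M61} it is of type $A_{n_g-1}$.

\begin{lemma}\label{orient}
For $i$ singular, the transversal curves along $X_i$ and $\Sigma_i$ have the same topological type, and the orientations of their branches correspond. If $i$ and $l$ are singular, the orientations of the slices along $X_{il}$ and $\Sigma_{il}$ correspond, as do those of their singular curves.
\end{lemma}

\begin{proof}
The link groups are isomorphic, with their peripheral structures and oriented meridians. By Waldhausen's theorem (see \cite{AFW15}), the isomorphism comes from a homeomorphism of $S^3$. It preserves the orientation, since a non-trivial algebraic link has negative signature. This proves the first statement. The branches are the meridians of the two marked curves on the normalized slice. They determine the orientations in the second statement.
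\end{proof}

\begin{lemma}\label{small}
A projective birational morphism $Y^\sharp\to Y$ which contracts no divisor is finite.
\end{lemma}

\begin{proof}
The normalization $\widetilde Y$ is a rational homology manifold, so every Weil divisor on this germ is rationally homologous to zero. Normalize $Y^\sharp$. As the morphism is an isomorphism in codimension one, a relatively ample divisor is homologous to zero as well. On a resolution, its pull-back is numerically equivalent to a divisor which is exceptional over $Y^\sharp$, and this divisor vanishes by the negativity lemma. So no curve is contracted.
\end{proof}

\begin{lemma}\label{cyl}
Let $Y^0$ be an irreducible hypersurface germ which is equimultiple along a divisor $\Sigma\subset Y^0$. If $Y^0\setminus\Sigma$ is smooth and has the homotopy type of a circle, then $\Sigma$ is smooth. In particular, for $i$ singular, $\Sigma_i$ is smooth off its boundary, and $Y$ is there an equisingular family of plane curves.
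\end{lemma}

\begin{proof}
Write the equation as a Weierstrass polynomial in $x$ of degree $\mult Y^0$, without second term. Then $\Sigma=\{x=z=0\}$, where $z$ is a reduced function of the other variables. The Milnor fibre of $z$ on $Y^0$ has contractible components, and it is finite over the Milnor fibre of $z$ on $\C^d$. The latter is therefore rationally acyclic. Thus $z$ has $\Lambda(1)\neq0$, so it is smooth.

Off the boundary of $\Sigma_i$, each local component of $Y$ is modelled on a plane branch, so it is equimultiple by \eqref{Lef}. The first part applies. Moreover the first Betti number of the Milnor fibre equals the transversal Milnor number. As $\Sigma_i$ is smooth, this implies that the family is $\mu$-constant \cite{LM06}.
\end{proof}

\subsection{First reductions}
From now on $X$ is irreducible. By \eqref{Lef} we have $\mult Y\le n$. If $a_1\ge1$, the transversal curve along $\Sigma_1$ has multiplicity $n$, so $\mult Y=n$. This covers $d=1$. When computing multiplicities, we may thus assume that $r\ge2$ and that all $a_i<1$.

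If $d>r$, the induction hypothesis along $\Sigma_{1\cdots r}$ gives $\mult Y\geq\mult X$. It remains to prove:
\begin{align}
&\mult Y\le m_1+\dots+m_r, \tag{U}\\
&\mult Y\ge\min(n,\ m_1+\dots+m_r)\quad\text{ when } d=r. \tag{L}
\end{align}
By the induction hypothesis along $\Sigma_{12}$, we may also assume that
\begin{equation}\label{stand}
m_1+m_2<n\quad\text{ if } d\ge3 .
\end{equation}
There are three cases:
\begin{itemize}
\item \textbf{Case I}: $m_1>e$.
\item \textbf{Case II}: $m_1=\dots=m_r=e>1$.
\item \textbf{Case III}: $m_1=\dots=m_r=1$, that is, $X=\{z^n=x_1\cdots x_r\}$.
\end{itemize}

\begin{example}\label{ex}
The surfaces $Y_s=\{z^3=(xy-sz)^2y^5\}$ are weighted homogeneous with the same weights. They are singular along the $x$-axis and the $y$-axis, with constant transversal types $(3,7)$ and $(2,3)$. By Thom's isotopy lemma on a sphere, $Y_1$ has the embedded topological type of the quasi-ordinary surface $Y_0$.

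Parametrize $Y_1$ by $(u^3+u^2v^4,\,v^3,\,u^2v^7)$. If it were quasi-ordinary, Gau's theorem would provide a function vanishing on $Y_1$ only along the $y$-axis, and of order one on the $x$-axis. This function would be $u^3\cdot\text{unit}$. Its initial form $u^3$ for the weights $(4,1)$ would be a linear combination of $x$ and $y^4$, which is false.
\end{example}

\section{The orders of the characteristic coefficients}\label{sec:coef}

In this section we attach two integers to each boundary divisor of a stratum of codimension one in $Y$, and we show that their residue classes are topological invariants.

Let $\Sigma=\Sigma_i$, with $i$ singular, and let $I$ be its ideal. Denote by $m$ the multiplicity of the transversal curve, and by $N/m=q/p\ge1$, in lowest terms, its exponent of maximal contact. The monodromy permutes its branches transitively. This already holds near the generic point of any boundary divisor $\Sigma_{il}$, since $\widetilde X_i$ is normal and $\widetilde X_{il}$ is irreducible. We refer to these two facts as \emph{conjugacy}.

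Let $v$ be the valuation, centred on $\Sigma$, which has weights $(q,p)$ in coordinates $(\xi,\zeta)$ of maximal contact. By conjugacy, the initial form of $F$ is
\[F_0=\alpha\prod_{j=1}^s(\xi^p-t_j\zeta^q)^{m/ps}=\alpha\,\xi^m+\dots+\beta\,\zeta^N ,\]
where the $t_j$ are distinct, and nonzero if $p>1$. If $p=1$, then $s\geq2$, and we normalize $\xi$ by $\sum t_j=0$. For $p>1$, the $t_j^{1/p}$ are the first characteristic coefficients of the branches. The transversal log canonical threshold is computed by $v$, and equals
\[c_i=1/m+1/N .\]

Assume for the rest of this section that $q>p$ and that $\Sigma$ is smooth. Then $F\equiv\alpha\,\ell^m$ modulo $I^{m+1}$, where the section $\ell$ of $I/I^2$ vanishes only in codimension two. We scale $\xi$ so that its linear part is $\ell$, and $\zeta$ so that $\ell\wedge\zeta$ generates $\det(I/I^2)$. Then $\alpha$ is holomorphic and $\beta$ is meromorphic. For a boundary divisor $\{y=0\}$, put
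\[b=\ord_y\alpha,\qquad b'=\ord_y\beta .\]

\begin{lemma}\label{mono}
Assume that the boundary of $\Sigma$ consists of coordinate hyperplanes $\{y_l=0\}$. Then $\alpha$ and $\beta$ are monomials times units. After extracting roots of the $y_l$, one has
\[F_0=\prod_j(\bar\xi^{\,p}-\tau_j\bar\zeta^{\,q})^{m/ps},\qquad \bar\xi=\alpha^{1/m}\xi,\quad\bar\zeta=\beta^{1/N}\zeta,\]
where the $\tau_j$ are units. At $y=0$ all the factors of this polynomial have the same multiplicity $\kappa$. It divides $m$ and $N$, and $\kappa\le m/2$.
\end{lemma}

\begin{proof}
By Lemma \ref{cyl}, $\alpha$ and the differences $t_j-t_{j'}$ have neither zeros nor poles off the boundary. The same holds for the $t_j$ if $p>1$. These functions are therefore fractional monomials times units.

If $p=1$, one of the differences divides all the others. As $\sum t_j=0$, its monomial divides every $t_j$, and the quotients do not all take the same value at the origin.

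In both cases the Galois group permutes the $t_j$ transitively and multiplies monomials by roots of unity. So the values of the quotients at the origin are nonzero and occur equally often. If there are $s'$ of them, then $ps'\ge2$ and $\kappa=m/ps'=N/qs'$.
\end{proof}

\begin{proposition}\label{congr}
If the orientations of the curves $\Sigma_i$ and $X_i$ correspond in the slices along $\Sigma_{il}$ and $X_{il}$, then $b \bmod m$ and $b' \bmod N$ are the same for $Y$ and for $X$. Otherwise they are opposite.
\end{proposition}

\begin{proof}
Over the circle $|y|=\varepsilon$, the complements of the transversal links form a fibre bundle. Its fundamental group $\Pi$ is that of the complement of $Y$ in an arbitrarily thin neighbourhood of the circle. It is therefore preserved, together with the morphism $(\deg F,\pm\deg y):\Pi\to\Z^2$. We recover from these data the lattices
\[L=\langle(m,0),(b,1)\rangle,\qquad L'=\langle(N,0),(b',1)\rangle .\]

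In the link group $\ker(\deg y)$, the non-abelian centralizers of non-trivial elements are the groups of the Seifert pieces \cite{AFW15}. The piece whose fibre has the least $|\deg F|$ is the one associated with $v$. Its normalizer $\Pi_1\subset\Pi$ is the fundamental group of $\{|y|=\varepsilon,\ F_0\ne0\}$. The axis $\zeta=0$ gives its exceptional fibre of largest order, namely $q$. The centralizer $A\subset\Pi_1$ of this fibre is the group of the torus $\{|y|=\varepsilon,\ |\xi|=1,\ \zeta=0\}$. Its image is $L$.

Let $\bar F_0$ be obtained from $F_0$ by replacing $\alpha$ and the $t_j$ by their leading terms in $y$. Take a sufficiently divisible element of $A$ with $\deg y\ne0$. It acts on the base orbifold of the piece by nonzero twists around the discs which contain the $t_j$ with a given leading term. Hence its centralizer $\Pi_2\subset\Pi_1$ is the fundamental group of $\{|y|=\varepsilon,\ \bar F_0\neq0\}$.

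The $t_j$ have the same order, by conjugacy, so a two-dimensional torus acts on this space. The quotient orbifold is hyperbolic. It has a cone point at $\zeta=0$ and at most one more, at $\xi=0$. The group of the orbit $\xi=0$ is the preimage in $\Pi_2$ of this second cone group, or the centre of $\Pi_2$ if there is no second cone point. Its image is $L'$.
\end{proof}

Let us compute these numbers for $X$ along $X_1$. Inverting the parametrization gives $x_1=(z/x_2^{a_2}\cdots x_r^{a_r})^{1/a_1}+\cdots$, and $m=m_1$. In Case I this first term already determines $F_0$. Along $X_{1i}$ we get
\begin{equation}\label{valI}
N=n,\qquad (b_i,b_i')=(m_i,0)\ \text{ for }2\le i\le r,\qquad (b_i,b'_i)=(0,0)\ \text{ for } i>r .
\end{equation}
In Case II the first term is $z^k/x_2\cdots x_r$, and $F_0$ is determined by the second characteristic term. By the Halphen-Stolz formula \cite[Corollaries 4.5 and 5.21]{GGP17}, its exponent in $z$ is $k(1+\lambda_{2,1})-1$, and its coefficient has order $\lambda_{2,i}-1-\lambda_{2,1}$ in $x_i$. Therefore
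\begin{equation}\label{valII}
N=e(k-1+k\lambda_{2,1})\ge n,\qquad (b_i,b_i')=\big(e,\ e(\lambda_{2,i}-\lambda_{2,1})\big)\ \text{ for }2\le i\le r .
\end{equation}

\section{The log canonical threshold}\label{sec:lct}

In this section we show that the log canonical threshold of $Y$ is computed by its transversal curves. No restriction is made on the exponents of $X$.

We use mixed Hodge modules \cite{S90} and the microlocal filtration $\widetilde V$ of $\cO_V$ \cite{S16}. The sheaves $\gr^{\gamma+j}_{\widetilde V}\cO_V$, for $j\in\Z$, are the Hodge graded pieces of the $e^{-2\pi i\gamma}$-eigenspace of the vanishing cycles $\varphi$ of $F$. The first jump $\tilde\alpha$ of $\widetilde V$ is the minimal exponent, and $\lct Y=\min(1,\tilde\alpha)$. All this is compatible with general slices. The weight filtration $W$ of $\varphi_{\ne1}$ is the monodromy filtration centred at $d$, so it is topological.

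When $d=2$, let $P_Y$ be the summand supported at the origin in the primitive part of $\gr^W_2\varphi_{\neq1}$. It is a polarized Hodge structure of weight two. Its bilinear form is topological, and changes sign with the orientation of $Y$.

\begin{lemma}\label{hodge}
Let $Y$ be modelled on a reduced quasi-ordinary germ $X$. Assume that $\tilde\alpha\notin\Z$ and that $\gr^{\tilde\alpha}_{\widetilde V}\cO_V$ is supported at the origin. Then $d\le2$, and $e^{2\pi i\tilde\alpha}$ is an eigenvalue of the monodromy on $H^d$ of the Milnor fibre. If $d=2$ and $\tilde\alpha<1$, then the orientations of $X$ and $Y$ do not correspond.
\end{lemma}

\begin{proof}
$\bullet$ \emph{Consider first $X$.} After the substitution $x_i=u_i^M$, its equation becomes $\prod(z-z_j(u))$, where the differences $z_j-z_{j'}$ are monomials times units. Successive blow-ups of centres $\{u_i=z-z_j=0\}$ give a log resolution whose fibre $C$ over the origin has dimension at most one. The nearby cycles of $X$ are a direct summand of the direct image of the nearby cycles $\psi$ on this resolution.

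The sheaf $R^j\psi$ is pointwise of type $(j,j)$. So the groups $H^i(C,R^{d-i}\psi)$, for $0\le i\le2$, have weights at least $2d-2$, and the same holds for $H^d$ of the Milnor fibre. Dually, the largest subobject $\varphi^0\subset\varphi_{\ne1}$ supported at the origin lies in $W_2$.

If $d=2$, the composition factors of weight two supported at the origin come from $H^0$ or $H^2$ of subvarieties of $C$. Hence \emph{$P_X$ is of type $(1,1)$.}

$\bullet$ \emph{Consider now $Y$.} The inclusion $\varphi^0\subset W_2$ is topological, so it holds for $Y$. Put $a=\lfloor\tilde\alpha\rfloor$. By the definition of $\tilde\alpha$, any Hodge type $(i,j)$ occurring in a factor of $\varphi_{\neq1}$ supported at the origin has $i\le d-a$. By duality and conjugation, $j\geq a$.

The lowest Hodge piece $\gr^{\tilde\alpha}_{\widetilde V}\cO_V$ is supported at the origin, so it lies in $\varphi^0$. This gives the statement on the eigenvalue, and a type $(d-a,j)$ in $\varphi^0$. Thus $d\le d-a+j\le2$.

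If $d=2$ and $a=0$, this type is $(2,0)$. It is primitive, since the type $(3,1)$ does not occur. By the Hodge-Riemann relations, the forms on $P_X$ and $P_Y$ are not isomorphic.
\end{proof}

\begin{lemma}\label{binom}
If $Y$ is modelled on $X=\{z^s=x^ay\}$, with $2\le a<s$, then the orientations of the two surfaces correspond, as do those of their singular curves.
\end{lemma}

\begin{proof}
By the Thom-Sebastiani theorem, each $s$-th root of unity other than $1$ occurs once in $P_X$. If $s$ is even, the $(-1)$-eigenspace of $P_Y$ is a real Hodge structure of rank one. It is then of type $(1,1)$, so the signs agree.

Let $s$ be odd. Then $h=s/\gcd(a,s)\geq3$. By \cite{M61}, $\widetilde Y$ is the quotient of $\C^2$ by $\mu_h$, acting with weights $(1,w)$, where $w$ is prime to $h$. The singular curve lifts to a curve whose complement has cyclic fundamental group, so we may take it to be $\{u=0\}$. A generator of $\omega_Y$ lifts to $u^{-\delta}du\wedge dv$ times a unit, where the conductor exponent $\delta$ depends only on the transversal type. By invariance, $w\equiv\delta-1 \pmod h$. Hence the knot of $\{u=0\}$ has the same self-linking number in $\mathbb Q/\Z$ for $X$ and for $Y$. This number has order $h\geq 3$, and it changes sign with the orientation.

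The statement on the curves follows by Lemma \ref{orient}.
\end{proof}

\begin{theorem}\label{lct}
The threshold $\lct Y$ is the minimum $c$ of the numbers $c_i$, for $i$ singular, with $c=1$ if no index is singular. In particular, $\lct Y=\lct X$.
\end{theorem}

\begin{proof}
Suppose that $\tilde\alpha<c$. Take a slice $Y'$ at a general point of the support of $\gr^{\tilde\alpha}_{\widetilde V}\cO_V$. By Lemma \ref{hodge}, it is a surface modelled, with reversed orientation, on the slice $X'$ along some $X_{il}$, where $i$ and $l$ are not idle. They are not both singular, by Lemma \ref{orient}. They are not both hidden, since rational double points are log canonical. Say that $i$ is singular and $l$ is hidden. Then $X'\cap\{x_l=0\}=n_g\,C$ for a reduced plane curve $C$.

$\bullet$ \emph{Assume that $C$ is smooth.} Then $X'$ has the type of $\{z^s=x^ay\}$, with $s=n_g$, and $a\ge s$ by Lemma \ref{binom}. The eigenvalues on $H^2$ give $\tilde\alpha\in\frac1s\Z$. As $Y'$ is reduced and of multiplicity at most $s$, we also have $1/s<\tilde\alpha<1/s+1/a\le2/s$. This is a contradiction.

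$\bullet$ \emph{Assume that $C$ is singular.} Then the components of $X'$ are equimultiple along $X_i$. By \eqref{Lef} the same holds for $Y'$, so its singular curve is smooth by Lemma \ref{cyl}. Write
\[F=x^m+\sum_{j\ge2}f_j(y,z)\,x^{m-j},\qquad \ord_zf_j\ge jN/m .\]
Let $G(x,z)$ be the part of weight $N$ of $F(x,0,z)$, for the weights $(N/m,1)$. By conjugacy, either $G=x^m$, or $G$ is a power of a product of $s'$ distinct factors $x^p-tz^q$, with $ps'\ge2$. Counting the arcs of order $N$ gives the following values of $\Lambda(N)$:
\[
\begin{array}{c|cc}
& G=x^m & G\ne x^m\\ \hline
p>1 & 0 & N\\
p=1 & m & m+N(1-s')
\end{array}
\]
For $X'$ one has $G\neq x^m$: as $C$ is singular, the first Newton edge comes from an exponent $\lambda_j$ with $j<g$, which does not involve $x_l$. Hence $G\ne x^m$ for $Y'$ too. By semicontinuity, $\lct Y'\ge\lct G=1/m+1/N\geq c$, a contradiction.
\end{proof}

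\section{The strata of least threshold}\label{sec:centre}

In this section and in the next two we are in Case I or II. We determine here the strata $\Sigma_i$ with $c_i=c$. They are log canonical (lc) centres of the lc pair $(V,cY)$. We use the following results.

\begin{enumerate}
\item[(B1)] An lc variety, and any union of lc centres of an lc pair, is Du Bois, hence seminormal. An intersection of lc centres is a union of lc centres \cite[Theorems 1.4 and 1.7]{KK10}. The lc centres strictly contained in a divisor of coefficient one are the images of the lc centres of its normalization, endowed with the different \cite[Theorem 4.9]{K13}.
\item[(B2)] A Du Bois variety which is a rational homology manifold has rational singularities \cite{PP24}.
\item[(B3)] The class group of a rational singularity $T$ embeds in $H^2(T_{\rm reg},\Z)$ \cite{F81}.
\end{enumerate}

\begin{lemma}\label{smooth}
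Let $T$ be a germ with rational singularities and let $D_1,\dots,D_s$ be prime divisors on it. Assume that $(T,D_1,\dots,D_s)$ is homeomorphic to an affine space with $s$ coordinate hyperplanes. Then $T$ is factorial and Gorenstein. If moreover $T$ is a complete intersection, smooth off $\bigcup D_j$, then $T$ is smooth and the $D_j$ are coordinate hyperplanes.
\end{lemma}

\begin{proof}
Removing an analytic subset of codimension at least two from a manifold does not change $H^2$. So the first statement follows from (B3).

For the second one, $T$ is smooth off $D_1$ by induction on $s$. An equation of $D_1$ has contractible Milnor fibres, since the local complements of $D_1$ are homotopy circles. If $D_1$ were singular, a slice at a general point of its singular locus would be an isolated complete intersection singularity with Milnor number zero, which is impossible. So $D_1$ and $T$ are smooth. The other $D_j$ cut $D_1$ with multiplicity one, because intersection numbers are topological. We repeat the argument inside $D_1$.
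\end{proof}

\begin{proposition}\label{centre}
Let $i$ be a singular index with $c_i=c$.
\begin{enumerate}
\item If $i\le r$, then $\Sigma_i$ is smooth and its boundary consists of coordinate hyperplanes.
\item If $i>r$, then {\rm(U)} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The germ $X_i$ is smooth. By (B1), (B2) and Lemma \ref{smooth}, $\Sigma_i$ is Gorenstein. As it has codimension two in $V$, it is a complete intersection. We conclude by Lemmas \ref{cyl} and \ref{smooth}.

(2) The transversal multiplicity $m$ along $\Sigma_i$ is at most $e$, so $c_i>1/e$. In Case I one has $c_1=1/m_1+1/n<1/e$. Hence we are in Case II, where $c_1<2/e$. If $m<e$, then either $m\le e/2$ or $N=e$, and both give $c_i>2/e$. Thus $m=e$ and $\lambda_{2,i}\geq 1$. Consequently
\[X_i\simeq\{z^k=x_1\cdots x_r\}=\C^{d-1}/G,\qquad G\simeq(\Z/k)^{r-1}.\]

$\bullet$ \emph{Let us show that $\Sigma_i\simeq X_i$.} By (B1) and (B2), $\Sigma_i$ has rational singularities. For $j,l\le r$, its slice along $\Sigma_{ijl}$ is a cyclic quotient singularity with two marked curves whose complement has abelian fundamental group. This toric pair is determined by that group and its oriented meridians, so it is of type $A_{k-1}$ by Lemma \ref{orient}. The local groups of these slices generate $G$. By (B3), the canonical class of $\Sigma_i$ is therefore trivial. So $\Sigma_i$ is a complete intersection with canonical singularities.

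Let $T\to\Sigma_i$ be the cover corresponding to $\C^{d-1}\to X_i$. It is \'etale in codimension one, so $T$ is canonical, and it is factorial by Lemma \ref{smooth}. Choose $G$-eigenfunctions $u_1,\dots,u_r$ defining the preimages of $\Sigma_{i1},\dots,\Sigma_{ir}$. They form a regular sequence. Their zero scheme $S$ is Cohen-Macaulay and has multiplicity one, so it is reduced, and $G$ acts trivially on it. Hence $T\to\C^r$ and $\Sigma_i\to\C^r/G$ are both flat with fibre $S$. By Avramov's theorem on flat local morphisms \cite{A75}, $S$ is a complete intersection because $\Sigma_i$ is one, and then so is $T$. By Lemmas \ref{cyl} and \ref{smooth}, $T$ is smooth and the $u_j$ are coordinates. This proves the claim, and gives $\mult\Sigma_i\le r$.

$\bullet$ \emph{Let us deduce {\rm(U)}.} At the general point of any divisor of $X_i$, the multiplicity of $X$ is $e$. As $d>r\geq 2$, the same holds for $Y$ by induction. So the class of $F$ in $I^e/I^{e+1}$ vanishes only in codimension two on $\Sigma_i$. The blow-up of $Y$ along $I$ then contracts no divisor, and by Lemma \ref{small} this class does not vanish at all. Hence $I=(g_1,g_2)$, with $F\equiv g_1^e\cdot\text{unit}$ modulo $g_2$. The cycle $\{F=g_2=0\}$ equals $e\,\Sigma_i$, so $\mult Y\le e\mult\Sigma_i\le er$.
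\end{proof}

In the second situation $d>r$, so (L) is not needed. We may therefore assume from now on that $c_1=c$, after permuting the first $r$ variables in Case II.

\section{The initial form along $\Sigma_1$}\label{sec:init}

In this section we turn the congruences of Section \ref{sec:coef} into equalities, and we deduce (U).

Put $\Sigma=\Sigma_1$. Choose coordinates $y_2,\dots,y_d$ on it with $\Sigma_{1i}=\{y_i=0\}$ for $i$ not idle. Let $b_i,b_i'$ be the orders of $\alpha,\beta$ in $y_i$, and set
\[B_i=b_i/m+b_i'/N .\]
Call an index $i\in\{2,\dots,r\}$ \textbf{tied} if $c_i=c$, and \textbf{strict} otherwise. By \eqref{valI} and \eqref{valII}, the number $B_i$ computed for $X$ lies in $(0,1]$, and it equals $1$ exactly when $i$ is tied. The orientation hypothesis of Proposition \ref{congr} holds for these indices, by Lemmas \ref{orient} and \ref{binom}. For $i>r$ we have $b_i=0$, since by induction $Y$ has multiplicity $m$ at the general point of $\{y_i=0\}$.

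\emph{If there is a tied index, then $N\neq2m$, and $N>2m$ when $d\ge3$.} For $d\ge3$ this follows from \eqref{stand}. For $d=2$ in Case I, the equality would give $\lambda_1=(1/2,1/2)$, that is, $m_1=e$. For $d=2$ in Case II, one has $\lambda_{2,1}>1/k$, so $N>n\geq 2m$.

\subsection{A degeneration}
Let $\mathfrak a_j=\{h\in\cO_V: v(h)\ge j\}$ and $R=\bigoplus\mathfrak a_j/\mathfrak a_{j+1}$. The valuation $v$ has log discrepancy less than one for the klt pair $(V,(c-\varepsilon)Y)$. By \cite[Corollary 1.4.3]{BCHM10} it can be extracted, so $\bigoplus\mathfrak a_j$ is finitely generated. Consider
\[\cV=\Spec\bigoplus_{j\in\Z}\mathfrak a_jt^{-j}\longrightarrow V\times\C ,\]
whose central fibre is $\Spec R$. Let $\mathcal Y$ be the strict transform of $Y\times\C$. The pair $(\cV,\,c\mathcal Y+\Spec R)$ is crepant over $(V\times\C,\ cY\times\C+V\times0)$, so it is lc and $\cV$ is klt. In particular $R$ is Cohen-Macaulay.

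The fraction field of $R$ is $\C(\Sigma)(\xi,\zeta)$, and its dualizing module is generated by $dy\wedge d\xi\wedge d\zeta$. One has $R_p=\mathfrak b\,\zeta$, where $\mathfrak b$ is the ideal of zeros of $\ell$. Where $\alpha\ell^m$ does not vanish, a Tschirnhausen transformation shows that $R=\cO_\Sigma[\xi,\zeta]$.

Let $\omega$ be a divisorial valuation of this field, non-negative on $\cO_\Sigma$. Put
\[A(\omega)=1+\omega(dy\wedge d\xi\wedge d\zeta),\qquad \sigma(\omega)=\sum_i(1-B_i)\,\omega(y_i),\]
\[\theta_1=\omega(\alpha\xi^m),\qquad\theta_2=\omega(\beta\zeta^N),\qquad\theta=\min(\theta_1,\theta_2).\]
By Lemma \ref{mono}, $\omega(F_0)\ge\theta$, with equality unless $\theta_1=\theta_2$. Moreover
\begin{equation}\label{key}
A(\omega)=\sigma(\omega)+\frac{\theta_1}m+\frac{\theta_2}N+\delta,\qquad \delta\in\Z,\quad \delta\ge\frac{\omega(F_0)-\theta}{\kappa}.
\end{equation}
Indeed, $\delta$ is the log discrepancy of $\omega$ for the form $d\log y\wedge d\log\xi\wedge d\log\zeta$, so it is non-negative. If $\theta_1=\theta_2$, put $\tau=\bar\xi^p/\bar\zeta^q$. The form is then $(\tau-\tau_j)/\tau$ times another product of logarithmic differentials, so $\delta\ge\omega(\tau-\tau_j)$ for every $j$. This gives \eqref{key}. Note that $1/\kappa\geq 2/m>c$.

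\begin{lemma}\label{div}
One has $B_i\le1$ for all $i$. Let $\omega$ be the valuation of a prime divisor of the normalization of $\Spec R$.
\begin{enumerate}
\item If this divisor lies over the non-normal locus, then $\sigma(\omega)=0$.
\item Let $N\ge2m$, and let $\gamma\in\C(\Sigma)$ be such that $\gamma^N/\beta$ is holomorphic. If $\omega(\gamma\zeta)<0$, then $N=2m$ and $\sigma(\omega)=0$.
\item Assume that $\alpha$ is an $m$-th power or that $\beta$ is an $N$-th power. If $\omega(F_0)>0$, then $\sigma(\omega)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the monomial valuation with $\omega(y_l)=\delta_{il}$ and $\theta_1=\theta_2\gg0$. It has a centre on $\Spec R$. By adjunction, $0\le A(\omega)-c\,\omega(F_0)=1-B_i$.

For a prime divisor one has $\omega(F_0)\ge0$ and $A(\omega)\le1$, with $A(\omega)=0$ over the non-normal locus.

(1) By \eqref{key}, $A(\omega)\ge\sigma(\omega)+c\,\omega(F_0)$.

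(2) Here $\theta_2\le-N$, so $\theta_1=\theta_2$. Then
\[1\ge\sigma(\omega)+|\theta|\,(1/\kappa-c)\ge\sigma(\omega)+N/m-1 .\]

(3) One of $\theta_1/m$ and $\theta_2/N$ is an integer, so $\theta>0$ would give $A(\omega)>1$. Hence $\theta_1=\theta_2\le0$, and $\kappa$ divides $\theta$. Then $\delta\ge|\theta|/\kappa+1$, so $A(\omega)\ge\sigma(\omega)+1$.
\end{proof}

\subsection{Points of codimension one in $\Sigma$}
The next lemma does not involve the threshold. It will be used again in Section \ref{sec:low}.

\begin{lemma}\label{link}
Let $i,l\le r$ be distinct singular indices. Let $(x,y,z)$ be coordinates on the ambient space of the slice along $\Sigma_{il}$, with $\Sigma_i=\{x=z=0\}$. Assume that, for the weights $(\rho,0,1)$ with $\rho\ge1$, the initial form of $F$ is a unit times $z^{\rho m_i}$ modulo $y$, and a unit times $x^{m_i}y^{m_l}$ modulo $z$. Then $\rho m_i=n$, and $x$ is a coordinate on the curve $\Sigma_l$.
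\end{lemma}

\begin{proof}
Write $\rho=q'/p'$ in lowest terms, and substitute $x=w^{q'}$, $z=w^{p'}z_1$. The strict transform $Y_1=\{F_1=0\}$ is finite over the slice, and $F_1(0,y,0)$ has order $m_l$. So $Y_1$ has degree $m_l$ over the $(w,z_1)$-plane. The preimage $\Gamma'$ of $\Sigma_l$ consists of points of multiplicity $m_l$. It is therefore the full preimage of a plane curve $\Gamma$, onto which it maps bijectively.

The components of the complement of $\Sigma_i\cup\Sigma_l$ in the slice have abelian fundamental groups, as for $X$. Hence the complement of $\Gamma\cup\{w=0\}$ has a virtually abelian local fundamental group, and this curve is a node. So $w$ has degree one on $\Gamma'$, and $x$ has degree one on $\Sigma_l=\Gamma'/\mu_{q'}$.

On the normalized slice, the divisor of $x$ is $\rho D$. Here $D$ is the preimage of $\Sigma_i$, each component being counted with the multiplicity of the corresponding transversal branch. Let $D'$ be the reduced preimage of $\Sigma_l$. Then $\rho\,(D\cdot D')$ is the degree of $D'\to\Sigma_l$. For $X$ the same identity holds with $n/m_i$ in place of $\rho$. Both this degree and Mumford's intersection number $D\cdot D'$ are topological, so $\rho=n/m_i$.
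\end{proof}

\begin{proposition}\label{cod1}
Let $2\le i\le r$. Then $b_i=m_i$ and $b_i'\le0$. At the generic point of $\Sigma_{1i}$, the ring $R$ is normal, and $I$ has generators $(x,z)$ with the following properties.
\begin{itemize}
\item $F$ has order $n$ for the weights $(n/m,1)$.
\item Its initial form is a unit times $z^n$ modulo $y_i$.
\item If $i$ is singular, then $\Sigma_i$ is smooth there and $x$ has order one on it.
\end{itemize}
\end{proposition}

\begin{proof}
We work on the slice, and we drop the index $i$ from $y,b,b',B$.

$\bullet$ \emph{The ring $R$ is normal.} By Lemma \ref{div} (1) we may assume that $B=1$. Then $i$ is tied, by Proposition \ref{congr}. By \eqref{key}, the lc places of the normalization of $\Spec R$ are monomial valuations with $\theta_1=\theta_2$. Those with $\omega(y)=1$ differ by multiples of the grading. So at most one lc centre strictly contained in $\Spec R$ lies outside the zero section $\Spec R_0$.

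The closure of $\Sigma_i\times\C^*$ in $\cV$ is an lc centre. It cuts $\Spec R$ along a curve lying over $y=0$. By (B1), this curve is the centre in question. A non-normal divisor would be a second one.

$\bullet$ \emph{One has $b'>-N$.} If $N<2m$, then $\xi$ is any lift of $\ell$, so $\beta$ is holomorphic. Let $N\geq 2m$ and suppose that $b'\le-N$. As $\zeta/y\notin R$ and $R$ is normal, Lemma \ref{div} (2) gives $N=2m$ and $B=1$. We saw that this is impossible.

$\bullet$ \emph{One has $b>0$.} Otherwise each component of the slice would be equimultiple along $\Sigma$, with a multiple plane as tangent cone. This contradicts \eqref{Lef} for the corresponding component of the slice of $X$, whose first exponent is $(a_1,a_i)$.

$\bullet$ \emph{The values of $b$ and $b'$.} We use Proposition \ref{congr} and $B\le1$. In Case I we get $b\ge m_i$ and $b'\ge0$, and then $(b,b')=(m_i,0)$. In Case II, $b$ is a multiple of $m$ with $0<b<2m$. So $b=m=m_i$ and $b'\le0$.

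$\bullet$ \emph{The generators.} Choose $(x,z)$, at the generic point of $\Sigma_{1i}$, so as to maximize the number $\rho\le N/m$ for which $F$ has order $\rho m$ with the weights $(\rho,1)$. The initial form has $m$ roots $x=\phi z^\rho$. By conjugacy, all the $\phi$ have the same order in $y$.

If $\rho<N/m$, then $\rho$ is an integer and the roots coincide. By maximality $\phi$ has a pole, so $\ord\phi\le-1\le-b/m$. If $\rho=N/m$, then $\ord\phi\le(b'-b)/m\le-b/m$. On the other hand, the coefficient $\pm\alpha\prod\phi$ of $z^{\rho m}$ is holomorphic. Hence $\ord\phi=-b/m$. This coefficient is therefore a unit, and the other ones vanish at $y=0$.

If $i$ is singular, we conclude by Lemma \ref{link}. If $i$ is hidden, then $b=1<m$, so $\rho=N/m=n/m$.
\end{proof}

\subsection{Points of codimension two in $\Sigma$}

\begin{proposition}\label{cod2}
The section $\ell$ vanishes nowhere.
\end{proposition}

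\begin{proof}
Otherwise its zero set has pure codimension two. Slicing at a general point of it, we may assume that $\Sigma$ is a surface on which $\ell$ has an isolated zero. At most two boundary curves pass through this point. We consider only their indices.

$\bullet$ \emph{One index is strict and none is tied.} In Case I, $\beta$ is an $N$-th power by Proposition \ref{congr} and \eqref{valI}. In Case II, $\alpha$ is an $m$-th power. By Lemma \ref{div} (3), no component of $\{F_0=0\}\subset\Spec R$ lies over a strict boundary curve. Elsewhere $F_0$ is monic in $\xi$. So all its components dominate $\Sigma$.

This means that the strict transform of $Y$ in $\Proj\bigoplus_{j\geq 0}\mathfrak a_j$ contracts no divisor over $Y$. By Lemma \ref{small}, $\Proj R/(F_0)$ is finite over $\Sigma$. Hence the fibre of $\Spec R$ over the origin has codimension two. As $R$ is Cohen-Macaulay, $R_p=\mathfrak b\zeta$ is reflexive. So $\mathfrak b=\cO_\Sigma$, a contradiction.

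$\bullet$ \emph{One index is strict and the other is tied.} By Lemma \ref{div} (1) and Proposition \ref{cod1}, $R$ is normal. The function $1/\beta$ is holomorphic and $N>2m$. By Lemma \ref{div} (2), $\zeta\in R$, a contradiction.

$\bullet$ \emph{No index is strict.} Let $T$ be the union of $\Sigma$ and of the $\Sigma_i$ with $i$ tied. It is seminormal by (B1), and Propositions \ref{centre} (1) and \ref{cod1} apply to each of its components. So $T$ is isomorphic to a union of coordinate planes of $\C^3$. In suitable coordinates its ideal is $I_T=(z,\ x_1\prod_{i\text{ tied}}x_i)$, and $F\in I_T^m$.

Let $Q$ be the class of $F$ in $I_T^m/I_T^{m+1}$. Write $\ell=ux_1+u'z$. Up to a unit,
\[Q|_\Sigma=\Big(u\cdot x_1\prod x_i+u'\prod x_i\cdot z\Big)^m .\]
By the last assertion of Proposition \ref{cod1}, $u$ is generically nonzero on each tied boundary curve. The same holds on the other components of $T$. So $Q$ vanishes at the origin and nowhere else. The blow-up of $Y$ along $I_T$ then contracts exactly one curve, which contradicts Lemma \ref{small}.
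\end{proof}

We may now take $\ell$ to be the class of a coordinate $x_1$. Then $F$ contains the monomial $x_1^{m_1}y_2^{m_2}\cdots y_r^{m_r}$. \emph{This proves {\rm(U)} in Cases I and II.}

\section{The lower bound}\label{sec:low}

In this section $d=r$. We prove (L) in Cases I and II by blowing up the strata one after another. Let $1,\dots,t$ be the singular indices, so that $m_i=1$ for $i>t$. Write $a_i=p_i/q_i$ in lowest terms.

\begin{lemma}\label{coord}
There are coordinates $(x_1,\dots,x_r,z)$ on $V$ with the following properties.
\begin{itemize}
\item $\Sigma_i=\{x_i=z=0\}$ for $i\le t$, and $x_i$ restricts to $y_i$ on $\Sigma_1$ for $i\geq 2$.
\item $F$ has order $n$ when $x_1$ and $z$ have weights $n/m_1$ and $1$.
\item Its initial form is a unit times $z^n$ modulo $x_2\cdots x_r$, and a unit times $\prod x_i^{m_i}$ modulo $z$.
\end{itemize}
\end{lemma}

\begin{proof}
At the generic point of $\Sigma_1$, the order $n$ is reached by replacing $x_1$ with $x_1-\sum_{j<n/m_1}\phi_j(y)z^j$. The $\phi_j$ have no poles where $\alpha\ne0$, and none along the boundary by Proposition \ref{cod1}. So they are holomorphic.

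By the same proposition, the coefficient $\gamma$ of $z^n$ in the initial form is prime to $\alpha$, and all the other coefficients are divisible by $y_2\cdots y_r$. The weighted blow-up of $Y$ has positive-dimensional fibres exactly over $\{\alpha=\gamma=0\}$, so it contracts no divisor. By Lemma \ref{small}, $\gamma$ is a unit.

Hence $Y\cap\{x_1=0\}=\Sigma_1$ as sets. For $2\le i\le t$, the divisor of $x_1$ on $\Sigma_i$ is generically reduced, with smooth support $\Sigma_{1i}$. By Hironaka's lemma \cite[III.9.12]{H77} it is reduced, so $\Sigma_i$ is smooth and transversal to $\{x_1=0\}$.

The projections of the $\Sigma_i$ along the $z$-axis thus have normal crossings, and we take them as the hyperplanes $\{x_i=0\}$. Each $\Sigma_i$ is the graph of a function on its hyperplane. These functions agree on the intersections, since $\Sigma_{il}$ is a divisor in $\Sigma_i$. They extend to a function divisible by $x_1$, which we subtract from $z$.
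\end{proof}

\subsection{The weighted blow-ups}
Put $V_0=V$, $z_0=z$ and $F^{(0)}=F$. For $1\le j\le t$ we construct a smooth germ $V_j$ with coordinates $(w_1,\dots,w_j,x_{j+1},\dots,x_r,z_j)$, by the substitution
\begin{equation}\label{chart}
x_j=w_j^{q_j},\qquad z_{j-1}=w_j^{p_j}z_j,\qquad F^{(j-1)}=w_j^{np_j}F^{(j)} .
\end{equation}
A finite abelian group $G_j$ acts diagonally on $V_j$, fixing the $x_i$, the $w_i^{q_i}$ and $F^{(j)}$. The map $V_j/G_j\to V$ is birational, and $V_j\to V$ is \'etale off $w_1\cdots w_j=0$. By Lemma \ref{coord}, the following properties hold for $j=1$, and they are preserved by \eqref{chart}:
\begin{enumerate}
\item[(a)] for $j<i\le t$, the stratum $\Sigma_i$ lifts to $\{x_i=z_j=0\}$;
\item[(b)] $F^{(j)}|_{z_j=0}=H\prod_{j<i\le t}x_i^{m_i}$, where $H$ is a unit times $x_{t+1}\cdots x_r$ modulo $w_1$;
\item[(c)] for each $i>t$, $F^{(j)}$ is a unit times $z_j^n$ modulo $(w_1,x_i)$.
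\end{enumerate}

In order to perform the next substitution, we must choose $x_{j+1}$ so that $F^{(j)}$ has order $n$ for the weights $(n/m_{j+1},1)$ of $(x_{j+1},z_j)$. By the transversal type, this is achieved generically along $\Sigma_{j+1}$ by a unique change
\[x_{j+1}\mapsto x_{j+1}-\sum_{1\le s<n/m_{j+1}}\phi_s\,z_j^s\]
with meromorphic $\phi_s$. Suppose that $\phi_s$ is the first coefficient which has a pole. The function $\phi_s^{m_{j+1}}H\prod_{j+1<i\le t}x_i^{m_i}$ is holomorphic on $\Sigma_{j+1}$, being a coefficient of $F^{(j)}$. As $H$ is reduced and $m_i\le m_{j+1}$, the pole is simple and lies along some $\{x_i=0\}$ with $m_i=m_{j+1}$. Lemma \ref{link} applies there with $\rho=s$. It gives $sm_{j+1}=n$, a contradiction.

The change is therefore holomorphic. It is invariant by uniqueness, and it preserves (a), (b) and (c). This completes the construction.

\begin{lemma}\label{tail}
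Assume that $t<r$. Modulo any power of $w_1$, one has
\[F^{(t)}\equiv\text{\rm unit}\cdot(z'^{\,n}-x'_{t+1}\cdots x'_r),\]
where the coordinates $x_i'$ are invariant and $z'$ has the same character as $z_t$.
\end{lemma}

\begin{proof}
By (b) and (c) this holds modulo $w_1$. Put $f=z'^{\,n}-\prod x'_i$, and suppose that $F^{(t)}\equiv f+w_1^sh$ modulo $w_1^{s+1}$, with $h$ independent of $w_1$. It is enough to show that $h$ lies in the ideal generated by $f$ and its partial derivatives. One then removes $h$ by a change of coordinates and of unit, made equivariant by averaging.

If $r-t=1$, this is the unit ideal. Otherwise it is generated by $z'^{\,n-1}$ and the products of all the $x_i'$ but one. It is Cohen-Macaulay, so we may test $h$ at the general point of each $\{x_i'=x_l'=z'=0\}$.

By (c), $\{F^{(t)}=0\}$ is finite over $Y$. The lift of $\Sigma_{il}$ meets $\{w_1=0\}$ in a component of $\operatorname{Sing}f$ lying over $\{y_i=y_l=0\}$, which is the component above. Along it we thus have a deformation of $A_{n-1}$ in which an $A_{n-1}$ point persists. Such a deformation is trivial, which gives the claim.
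\end{proof}

\subsection{Proof of (L)}
Let $\nu$ denote the order along a general line through the origin of $V$, so that $\nu(F)=\mult Y$. Suppose that this line lifts to a fractional arc through the origin of $V_j$. Every invariant function vanishing there has $\nu\geq 1$, because $V_j/G_j\to V$ is birational.

If $j<t$ and $\nu(z_j)\le a_{j+1}\nu(x_{j+1})$, then $\nu(F^{(j)})\ge n\,\nu(z_j)$. By \eqref{chart}, $\nu(F)\ge n\,\nu(z)=n$. If the opposite inequality holds, the line lifts through the origin of $V_{j+1}$.

We may thus assume that $j=t$. We have $F=F^{(t)}\prod_{i\le t}(w_i^{q_i})^{m_i}$. If $t=r$, this gives $\nu(F)\geq\sum m_i$. If $t<r$, then by Lemma \ref{tail}, up to a unit and to terms of arbitrarily high order, $F$ equals
\[\Big(z'\prod_{i\le t}w_i^{p_i}\Big)^n-\prod_{i\le t}(w_i^{q_i})^{m_i}\prod_{i>t}x'_i .\]
The expressions in parentheses and the $x'_i$ are invariant, so $\nu(F)\ge\min(n,\sum m_i)$. \qed

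\section{The normal case}\label{sec:normal}

In this section $X=\{z^n=x_1\cdots x_r\}$. The case $d=2$ was settled in Section \ref{sec:qo}, so $n\ge3$ by \eqref{stand}. The minimal exponent now takes the place of the log canonical threshold. Let $\Sigma=\Sigma_{12}$, with ideal $I$. Let $D=\bigcup_{3\le i\le r}\Sigma_{12i}$, and let $j$ be the inclusion of $U=\Sigma\setminus D$.

\subsection{Two surjections}
By the Thom-Sebastiani theorem, $\varphi=\bigoplus_{s=1}^{n-1}\cK_s$, where $\cK_s$ has eigenvalue $e^{-2\pi is/n}$. Each $\cK_s$ is isomorphic, as a perverse sheaf, to the vanishing cycles of $x_1\cdots x_r$. In particular $\tilde\alpha\notin\Z$. By Lemma \ref{hodge}, $\tilde\alpha$ is attained at a point of transversal type $A_{n-1}$, so $\tilde\alpha=1+1/n$. The lowest Hodge piece of $\cK_s$ is then $\gr^{1+s/n}_{\widetilde V}\cO_V$.

At a general point of $\Sigma$, write $F=\alpha xy+\beta z^n+\cdots$, and write the volume form of $V$ as $dx\wedge dy\wedge dz\wedge\eta$. Rescaling to the normal form $xy+z^n$ shows that the class of $\gamma z^{s-1}$ in this Hodge piece is the form
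\begin{equation}\label{period}
\gamma\,\alpha^{-1}\beta^{-s/n}\,\eta
\end{equation}
times a flat section. For $X$ and $\gamma=1$, this form is $dx_3\cdots dx_d/x_3\cdots x_r$, which generates $\omega(*D)$ as a $\mathcal D$-module. Hence the morphism of perverse sheaves
\begin{equation}\label{surj}
\cK_s\longrightarrow Rj_*\C_U[d-2]
\end{equation}
is surjective for $X$, and therefore for $Y$.

Let $\pi$ be a log resolution of $(\Sigma,D)$ and let $\widetilde D$ be the reduced preimage of $D$. The lowest Hodge piece of the target of \eqref{surj} is $\pi_*\omega(\widetilde D)$. By strictness we get two surjections, both given by \eqref{period}:
\begin{equation}\label{two}
\cO_V\longrightarrow\pi_*\omega(\widetilde D),\qquad I\supset\widetilde V^{1+2/n}\cO_V\longrightarrow\pi_*\omega(\widetilde D).
\end{equation}
The first one identifies $\cO_\Sigma$ with a module over its normalization, so $\Sigma$ is normal. It also shows that $K_\Sigma+D\sim0$ and that $(\Sigma,D)$ is lc. By (B1), (B2) and Lemma \ref{smooth}, $\Sigma$ has rational singularities and is factorial and Gorenstein.

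\begin{lemma}\label{axes}
Assume that $d=r\ge3$, and that each $\Sigma_{il}$ is smooth, the other ones cutting it along coordinate hyperplanes. Then {\rm(L)} holds. In particular it holds for $d=r=3$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_r$ be the smooth curves corresponding to the coordinate axes. For each of them, compose \eqref{surj}, for some $\Sigma_{il}$ containing it, with the iterated residue. This gives a morphism of Hodge modules
\[\cK_1\longrightarrow\bigoplus_iRj_{i*}\C_{C_i\setminus0}[1].\]
It is surjective off the origin, so its image contains $\bigoplus\C_{C_i}[1]$. On lowest Hodge pieces, it multiplies the restrictions of a function to the $C_i$ by forms with a simple pole. By strictness, for each $i$ there is a function of order one on $C_i$ which vanishes on the other curves. So the tangent lines of the $C_i$ are independent.

By induction, the multiplicity along each $C_i$ is $\min(n,r-1)$. If (L) fails, then $\mult Y=r-1<n$, and the tangent cone is invariant under translation by all these tangent lines. It is then a multiple hyperplane, which contradicts \eqref{Lef}. For $r=3$ the hypothesis holds because the $\Sigma_{il}$ are normal curves.
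\end{proof}

\subsection{End of the proof}
The class $Q$ of $F$ in the second symmetric power of the conormal sheaf has generic rank two. Let $I\to\cO_\Sigma$ be the morphism to the reflexive hull of the quotient of $I/I^2$ by the span of $Q$. At the general point of a prime divisor of $\Sigma$, choose $z$ to map to $1$. Then $\alpha^2$ is, up to a constant, the discriminant of the binary form $Q$, and $\ord\alpha\geq 0$.

Put $\epsilon=1$ if the divisor lies in $D$, and $\epsilon=0$ otherwise. By \eqref{two}, the image of $\widetilde V^{1+2/n}\cO_V$ in $\cO_\Sigma$ is a principal ideal $(\gamma)$, and
\[\ord\alpha+\tfrac1n\ord\beta=\epsilon,\qquad \ord\gamma=\ord\alpha+\tfrac2n\ord\beta-\epsilon=\epsilon-\ord\alpha .\]
Along $D$ the multiplicity of $Y$ is at least three, by Lemma \ref{axes}, so $\ord\alpha\ge1$ there. As $\ord\gamma\ge0$, we get along every prime divisor:
\begin{equation}\label{orders}
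\ord\alpha=\epsilon,\qquad\ord\beta=\ord\gamma=0 .
\end{equation}

$\bullet$ \emph{$\Sigma$ is a complete intersection.} By \eqref{orders}, the morphism $I\to\cO_\Sigma$ is surjective. It defines a first order deformation of $\Sigma$ over $\C[\varepsilon]$, in which some equation has the form $h+\varepsilon$. By the theorem of Buchsbaum and Eisenbud \cite{BE77}, the deformed Gorenstein ideal of height three is generated by the submaximal Pfaffians of a skew matrix with entries in the maximal ideal. If it needed more than three generators, they would all lie in the square of that ideal. This is not the case for $h+\varepsilon$.

$\bullet$ \emph{$\Sigma$ is smooth off $D$.} There $Q$ is non-degenerate on the kernel of $I/I^2\to\cO_\Sigma$. Express $F$ in terms of generators of $I$, treat them as independent variables, and apply the Morse lemma with parameters. We get $I=(x,y,z)$ and $F=xy+hz^s$, with $s\ge3$. If $s<n$, the transversal type forces $h\in I$, and changing $x$ and $y$ raises $s$ by one. So we reach $s=n$. By \eqref{orders}, $h$ is then a unit, which we absorb in $z$.

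Suppose that $\Sigma$ is singular. After slicing, it has an isolated singularity, and dimension $a\geq 2$. Consider
\[F_u=(x-u_1)(y-u_2)+(z-u_3)^n\]
for a small general $u\in\C^3$. Near the boundary of a Milnor ball $\mathbb B$ this family is trivial. So $H_*(\mathbb B,M)$, where $M$ is the Milnor fibre of $F$, is the direct sum of the contributions of the connected components of the critical locus of $F_u$. One of these components is a Milnor fibre of $\Sigma$, with constant transversal type $A_{n-1}$. It gives a nonzero contribution in degree $a+3$. But for $X$ this homology is concentrated in degree three.

$\bullet$ \emph{Conclusion.} By Lemma \ref{smooth}, $\Sigma$ is smooth and $D=\{y_3\cdots y_r=0\}$ in suitable coordinates. The same holds for every $\Sigma_{il}$, so Lemma \ref{axes} gives (L). By \eqref{orders}, the discriminant of the binary form $Q$ has order $2(r-2)$ at the origin. One of its coefficients therefore has order at most $r-2$, and $\mult Y\le r$. This is (U).

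Together with Theorem \ref{lct}, this completes the proof of Theorem \ref{main}. \qed

\end{document}
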